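# Sharp $H^2$-regularity for many-particle quantum graphs with contact interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolte and Kerner proved that the Hamiltonian of two particles with contact interaction on a compact metric graph has its domain in $H^2$, provided the vertex conditions decouple near the corners of configuration space. We give necessary and sufficient conditions for any number of particles and all self-adjoint one-particle vertex conditions. For $\delta$-interactions of strength $\alpha$, regularity holds exactly when the space of admissible vertex values is invariant under $u\mapsto\alpha|u|^2u$. For hardcore interactions it fails at every branching vertex. We also give a sharp criterion for two particles with position-dependent vertex conditions, which contains the theorem of Bolte and Kerner.

## 1. Introduction

### 1.1 The model

Let $\Gamma$ be a compact metric graph with $E$ edges. Let $W=\mathbb C^{2E}$, with basis $(e_p)$ indexed by the edge ends. A general self-adjoint vertex condition is given by a subspace $V\subset W$ and a Hermitian matrix $L=QLQ$, where $Q$ is the orthogonal projection onto $V$ [Ku]. Put $P=1-Q$.

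Let $\alpha$ be a real function on $\Gamma$ that is Lipschitz on each edge. Write $\alpha_p$ for its limit at the end $p$.

Fix $N\ge2$. Suppose $\psi$ is $H^1$ on each product of $N$ edges. Let $\gamma_i\psi\in L^2(\Gamma^{N-1};W)$ be its boundary values in the $i$-th variable. The *$\delta$-form* is

$$
q[\psi]=\|\nabla\psi\|^2-\sum_i\int_{\Gamma^{N-1}}\langle L\gamma_i\psi,\gamma_i\psi\rangle+\sum_{i<j}\int_{\Gamma^{N-1}}\alpha(x_i)\,|\psi|^2\big|_{x_j=x_i},
$$

on the domain where $P\gamma_i\psi=0$ for all $i$. The *hardcore form* is its restriction to functions vanishing on all the sets $\{x_i=x_j\}$. For bosons one restricts further to symmetric functions.

These forms are closed and semibounded by the trace inequality. Let $H$ be the associated operator. A *cell* is a connected component of the set of configurations of $N$ distinct points in the open edges. Following [BK2], the form is *regular* if every $\psi\in D(H)$ is $H^2$ on every cell.

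By Green's formula, the cellwise $H^2$ elements of $D(H)$ are exactly the cellwise $H^2$ functions satisfying the classical vertex and contact conditions. So regularity holds if and only if the Laplacian on that explicit domain is self-adjoint.

### 1.2 Previous results

The best result I know of is Bolte and Kerner's [BK2, Theorem 3.4], which builds on [BK1]; see also the review [BK3]. It treats $N=2$ and lets the vertex matrices depend on the rescaled position $y\in[0,1]$ of the other particle. It proves regularity under these hypotheses:

- $P(y)$ is $C^3$ and block diagonal, and $L(y)$ is Lipschitz.
- Near $y=0,1$, the vertex conditions are decoupled Dirichlet or Neumann conditions. That is, $P(y)$ is diagonal and, as in [BK1], $L(y)=0$.
- Near $y=0,1$, the strength $\alpha$ is a nonnegative constant.

The second hypothesis excludes even the Kirchhoff condition at a vertex of degree at least two. For $N$ particles, regularity is an assumption in [BK2, Theorem 4.1]. Self-adjointness on the $H^2$ domain has nevertheless been quoted for general vertex conditions, for example in [BG, §3].

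### 1.3 New results

Theorems 1 and 2 hold for every $N\ge2$, both for distinguishable particles and for bosons.

**Theorem 1.** *The $\delta$-form is regular if and only if*

$$
(\alpha_p|u_p|^2u_p)_p\in V\qquad\text{for all }u\in V. \tag{1}
$$

*If no $\alpha_p$ vanishes, (1) holds if and only if $V$ is spanned by vectors $w$ with pairwise disjoint supports, each having $\alpha_p|w_p|^2$ constant on its support.*

For Kirchhoff or $\delta$-type vertex couplings, (1) says that $\alpha$ is continuous at the vertices. In particular, **the Lieb–Liniger model with Kirchhoff conditions is regular on every compact graph, for every $N$ and every real coupling constant.**

In contrast, regularity fails for constant $\alpha\ne0$ and the condition $\sum u_p=0$ at a vertex of degree at least three: take $u=(2,-1,-1,0,\dots)$. The weights $|w_p|\propto|\alpha_p|^{-1/2}$ also occur in work on integrable cubic Schrödinger equations on graphs [S].

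**Theorem 2.** *The hardcore form is regular if and only if $V$ is spanned by vectors with pairwise disjoint supports of size at most two, and each of these vectors with support of size two is an eigenvector of $L$.*

Thus **the hardcore gas is never regular if the graph has a Kirchhoff vertex of degree $d\ge3$.** In that case we exhibit a singularity $r^\nu$ with $\nu=\frac2\pi\arccos(1-\frac2d)<1$.

Now take two distinguishable particles and the position-dependent conditions of [BK2]. The rectangles $(0,l_e)\times(0,l_{e'})$ have $4E^2$ sides $s$, of lengths $l_s$. Let $\psi_s$ be the trace on $s$, and put

$$\Psi(y)=\big(\sqrt{l_s}\,\psi_s(l_sy)\big)_s,\qquad \Lambda=\operatorname{diag}(\sqrt{l_s}).$$

Let $P(y)$ be orthogonal projections on $\mathbb C^{4E^2}$, and let $L(y)$ be Hermitian matrices vanishing on $\operatorname{ran}P(y)$. The vertex constraint is now $P(y)\Psi(y)=0$, and the vertex term of the form is $-\int_0^1\langle L\Psi,\Psi\rangle\,dy$.

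Index $\mathbb C^{4E^2}\oplus\mathbb C^{4E^2}$ by the endpoints $y=0$ and $y=1$ of the sides. On this space:

- $T$ exchanges the two endpoints that meet at each corner of a rectangle;
- $D$ projects onto the endpoints at corners lying on a contact diagonal;
- $\mathcal A$ is $D$ multiplied by the value of $\alpha$ at the corresponding corner.

Put $Q_1=\frac12(1+T)$ in the $\delta$ case. In the hardcore case put $Q_1=\frac12(1+T)(1-D)$ and $\mathcal A=0$. Finally, put

$$
\begin{aligned}
Q_0&=(1-P(0))\oplus(1-P(1)),\\
\dot Q&=(-\Lambda^{-2}P'(0))\oplus\Lambda^{-2}P'(1),\\
L_0&=\Lambda^{-1}L(0)\Lambda\oplus\Lambda^{-1}L(1)\Lambda .
\end{aligned}
$$

**Theorem 3.** *Let $P\in C^{1,1}$, let $L$ be Lipschitz, and let $P(y)$ commute with $\Lambda$ for $y$ near $0$ and $1$. The form is regular if and only if both of the following hold.*

*(a) $Q_1Q_0Q_1$ has no eigenvalue in $(\frac12,1)$.*

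*(b) $(\mathcal A-4L_0-4\dot Q)v\perp\ker(Q_1Q_0Q_1-\frac12)$ for all $v\in\operatorname{ran}Q_0\cap\operatorname{ran}Q_1$.*

The commutation hypothesis says that, near the corners, $P$ couples only sides of equal length. It is automatic if $P$ is diagonal there, or if $P$ does not change the edge of the other particle.

To recover the theorem of [BK2], let $P$ be diagonal near $0$ and $1$. Then $\dot Q=0$, and $Q_1Q_0Q_1$ has spectrum in $\{0,\frac12,1\}$. The vectors $v$ in (b) are supported at corners with no Dirichlet side. The kernel in (b) is supported at corners with exactly one Dirichlet side. So the form is regular whenever $L(0)$ and $L(1)$ are diagonal, for every Lipschitz $\alpha$.

Position-dependent vertex conditions for $N\ge3$ are not treated here.

### 1.4 Method

We fold configuration space locally onto a cone and prove a regularity criterion for vector-valued problems on cones. The criterion involves only pairs of faces.

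The use of angular spectra and dyadic estimates is classical in corner theory [G, D], including on two-dimensional networks [Ni]. Controlling higher-codimension strata by an inductive Bochner–Lichnerowicz argument appears, for other problems, in [M, WXY]. See also [EL] for scalar Neumann problems on non-obtuse polyhedra. The proofs below use only standard facts about Sobolev spaces and elliptic equations.

## 2. A criterion on cones

Let $n_1,\dots,n_k\in\mathbb R^N$ be linearly independent unit vectors with $c_{ij}:=-n_i\cdot n_j\ge0$ for $i\ne j$. Let

$$K=\{x: x\cdot n_j>0\text{ for all }j\},$$

with closed faces $F_j$. The angle between $F_i$ and $F_j$ is $\arccos c_{ij}$. Let $r_{ij}$ be the distance to the subspace $\{x\cdot n_i=x\cdot n_j=0\}$. Unlabelled norms are $L^2(K)$ norms.

Let $V_j\subset\mathbb C^m$ be subspaces, with orthogonal projections $Q_j$. Put

$$\mathcal V=\{u\in H^1(K;\mathbb C^m):u|_{F_j}\in V_j\text{ for all }j\}.$$

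For $f\in L^2$ and $g_j\in H^1(K;V_j)$, we say that $u\in\mathcal V$ *solves* $(f,g)$ if

$$
\int_K\langle\nabla u,\nabla\varphi\rangle+\sum_j\int_{F_j}\langle g_j,\varphi\rangle=\int_K\langle f,\varphi\rangle\qquad(\varphi\in\mathcal V).
$$

For $u\in H^2$ this means $-\Delta u=f$ and $Q_j\partial_{n_j}u=g_j$ on $F_j$. Solutions *in* an open set $U\subset\mathbb R^N$ are defined on $K\cap U$, using test functions with compact support in $U$.

For $i\ne j$ put

$$Z_{ij}=\{(a,b)\in V_i\oplus V_j:\ Q_ib=c_{ij}a,\ Q_ja=c_{ij}b\}.$$

**Theorem 4.** *Let $U$ be a ball centred at $0$, and let $B_j=Q_jB_jQ_j$ be Lipschitz matrix functions on $\overline K\cap U$. Consider these conditions for all $i\ne j$.*

*(A) $Q_iQ_jQ_i$ has no eigenvalue in $(c_{ij}^2,1)$.*

*(B) $\langle B_i(x)v,a\rangle+\langle B_j(x)v,b\rangle=0$ for all $x\in F_i\cap F_j\cap U$, $v\in V_i\cap V_j$ and $(a,b)\in Z_{ij}$.*

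*If both hold, every solution in $U$ of $(f,(B_ju)_j)$ with $f\in L^2$ belongs to $H^2(K\cap U')$ for all $U'\Subset U$. If either fails, there is such a solution, with compact support in $U$, that is not in $H^2$.*

Both conditions are symmetric in $i,j$. We first collect some tools.

### 2.1 Hardy inequalities

Let $Q_{ij}$ be the projection onto $V_i\cap V_j$. Then

$$\|(1-Q_{ij})u/r_{ij}\|\le C\|\nabla u\|\qquad(u\in\mathcal V). \tag{2}$$

Indeed, $|(1-Q_{ij})u|\le C(|(1-Q_i)u|+|(1-Q_j)u|)$. The function $(1-Q_i)u$ vanishes on $F_i$, and $r_{ij}\ge x\cdot n_i$. So (2) follows from the one-dimensional Hardy inequality, in linear coordinates where $K=\mathbb R_+^k\times\mathbb R^{N-k}$.

Let $\chi_\varepsilon$ equal $0$ for $r_{ij}<\varepsilon^2$, equal $1$ for $r_{ij}>\varepsilon$, and be affine in $\log r_{ij}$ in between. Then

$$\|v\nabla\chi_\varepsilon\|\to0\quad\text{as }\varepsilon\to0\qquad(v\in H^1(K)). \tag{3}$$

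To see this, extend $v$ to $\mathbb R^N$ and note that $|\nabla\chi_\varepsilon|\le2/(r_{ij}|\log r_{ij}|)$. Now use dominated convergence and the planar inequality

$$\int_{r<1/2}|v|^2(r\log r)^{-2}\le C\|v\|_{H^1(\mathbb R^2)}^2.$$

In particular, it suffices to use test functions that vanish near all $F_i\cap F_j$.

### 2.2 Localisation

Let $\pi_{ij}$ be the orthogonal projection of $V_i\oplus V_j$ onto $Z_{ij}$. Define

$$[g]=\sum_j\|\nabla g_j\|+\sum_{i<j}\|\pi_{ij}(g_i,g_j)/r_{ij}\|.$$

If $(a,b)\in Z_{ij}$ and $v\in V_i\cap V_j$, then $\langle b,v\rangle=c_{ij}\langle a,v\rangle=c_{ij}^2\langle b,v\rangle$. Since $c_{ij}<1$, this and the symmetric identity give

$$a,b\perp V_i\cap V_j. \tag{4}$$

Let $u$ solve $(f,g)$ in $U$, and let $\chi\in C_c^\infty(U)$. Integration by parts shows that $\chi u$ solves $(f',g')$, where

$$f'=\chi f-2\nabla\chi\cdot\nabla u-u\Delta\chi,\qquad g_j'=\chi g_j+(\partial_{n_j}\chi)Q_ju. \tag{5}$$

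By (4), the component $Q_{ij}u$ does not contribute to $\pi_{ij}(g_i',g_j')$. Hence (2), applied to a cutoff of $u$, gives

$$\|f'\|+[g']\le C_\chi\big(\|f\|+[g]+\|g\|+\|u\|_{H^1}\big), \tag{6}$$

where the norms on the right are taken over $K\cap U$.

### 2.3 The plane wedge

Let $N=k=2$. Use polar coordinates $(r,\vartheta)$ with $0<\vartheta<\theta\le\pi/2$, and write $c=\cos\theta$ and $Z=Z_{12}$.

Let $\mathcal L$ be the operator of the form $\int_0^\theta|\Phi'|^2$, with constraints $\Phi(0)\in V_1$ and $\Phi(\theta)\in V_2$. For $0<\nu<1$, an eigenfunction with eigenvalue $\nu^2$ has the form

$$\Phi=a\sin\nu(\theta-\vartheta)+b\sin\nu\vartheta,\qquad a\in V_1,\ b\in V_2.$$

The natural boundary conditions read $Q_1b=\cos(\nu\theta)a$ and $Q_2a=\cos(\nu\theta)b$. Therefore

$$\nu^2\in\operatorname{spec}\mathcal L\iff\cos^2(\nu\theta)\in\operatorname{spec}(Q_1Q_2Q_1)\qquad(0<\nu<1). \tag{7}$$

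So (A) says that $\mathcal L$ has no eigenvalue in $(0,1)$.

Call a linear function $\ell$ *admissible* if its values $a,b$ at the unit vectors along $F_1,F_2$ lie in $V_1,V_2$ respectively. Its boundary data are

$$(Q_1\partial_{n_1}\ell,\,Q_2\partial_{n_2}\ell)=(Q_1b-ca,\ Q_2a-cb)/\sin\theta.$$

The right side defines a self-adjoint map of $V_1\oplus V_2$ with kernel $Z$. Hence

$$\text{the boundary data of admissible linear functions form exactly }Z^\perp. \tag{8}$$

## 3. Sufficiency in Theorem 4

**Proposition 5.** *Assume (A). Let $u$ solve $(f,g)$, where $u,f,g$ have bounded support and $[g]<\infty$. Then $u\in H^2(K)$ and*

$$\|D^2u\|\le C(\|f\|+[g]),$$

*with $C$ depending only on $K$ and the $V_j$.*

*Proof.* Write $\mathsf m=\|f\|+[g]$. We use induction on $k$. The case $k=0$ follows from the Fourier transform, and the case $k=N=1$ is trivial.

**Step 1: reduction to $N=k$.** Write $K=K_0\times\mathbb R^{N-k}$, with variable $t$ in the second factor. Mollifying in $t$ preserves the equation and does not increase $\mathsf m$. So we may assume that everything is smooth in $t$.

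Let $\partial$ be a coordinate derivative in $t$. Choose vectors $\xi_j$ with $\xi_j\cdot n_i=\delta_{ij}$. The divergence theorem and an integration by parts in $t$ give

$$\int_{F_j}\langle g_j,\partial^2u\rangle=-\int_K\langle\partial_{\xi_j}g_j,\partial^2u\rangle+\int_K\langle\partial g_j,\partial_{\xi_j}\partial u\rangle.$$

Testing the equation with $-\partial^2u$ therefore yields $\|\nabla\partial u\|\le C\mathsf m$.

Each slice $u(\cdot,t)$ solves $(f+\Delta_tu,\,g)(\cdot,t)$ on $K_0$. The estimate on $K_0$, squared and integrated in $t$, bounds the remaining second derivatives.

From now on $N=k\ge2$. Put $r=|x|$ and $\Sigma=K\cap S^{N-1}$.

**Step 2: a dyadic estimate.** Every point of $\overline K\setminus\{0\}$ lies on fewer than $k$ faces. By induction and (6), $u$ is $H^2$ on $K\cap\{1<r<2\}$. Its norm there is bounded by the right side of (6), taken over $K\cap\{\frac12<r<4\}$. Rescaling and summing squares over dyadic shells gives

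$$\|D^2u\|\le C\big(\mathsf m+\|g/r\|+\|\nabla u/r\|+\|u/r^2\|\big) \tag{9}$$

whenever the right side is finite.

**Step 3: the angular spectrum.** Let $\mathcal L$ be the operator of the form $\int_\Sigma|\nabla_\Sigma\Phi|^2$, with constraints $\Phi\in V_j$ on $F_j$. It has compact resolvent, and its kernel consists of the constants in $\bigcap V_j$. We claim that for $N\ge3$ every positive eigenvalue is at least $N-1$.

Write the eigenvalue as $\nu(\nu+N-2)$ with $\nu>0$, and let $\Phi$ be an eigenfunction. Then $h=r^\nu\Phi$ solves $(0,0)$ away from the origin. By induction, $h$ is locally $H^2$ there, up to the boundary.

Across the relative interior of $F_j$, the function $Q_jh$ extends evenly and $(1-Q_j)h$ extends oddly to a harmonic function. So $|\nabla h|^2$ is smooth there and has zero normal derivative. Since $\Delta|\nabla h|^2=2|D^2h|^2$, we get

$$\int_K\eta|D^2h|^2=-\tfrac12\int_K\nabla\eta\cdot\nabla|\nabla h|^2 \tag{10}$$

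for compactly supported Lipschitz $\eta$ vanishing near all $F_i\cap F_j$. Applying (3) to a cutoff of $\nabla h$ extends (10) to all $\eta\in C_c^\infty(\mathbb R^N\setminus\{0\})$.

Take $\eta\ge0$ radial and nonzero. By homogeneity, the right side of (10) equals

$$(\nu-1)(2\nu+N-4)\int_K\eta\, r^{-2}|\nabla h|^2.$$

On the other hand, $|D^2h|^2\ge|\partial_r\nabla h|^2=(\nu-1)^2r^{-2}|\nabla h|^2$. Hence $(\nu-1)(\nu+N-3)\ge0$, so $\nu\ge1$. This proves the claim.

Together with (7), this shows that the only possible eigenvalues in $[0,1]$ are $0$ and, when $N=2$, also $1$.

**Step 4: reduction to $\|g/r\|\le C\mathsf m$.** For $N\ge3$ this bound is the radial Hardy inequality.

Let $N=2$. Write $g=\pi_{12}g+\sum_s\beta_sd_s$, where $(d_s)$ is an orthonormal basis of $Z^\perp$. By (8), $d_s$ is the boundary datum of an admissible linear function $\ell_s$.

Let $\beta_s^\circ(r)$ be the angular mean of $\beta_s$, and put $a_s(r)=\int_1^2\beta_s^\circ(\tau r)\,d\tau$. Then

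$$a_s'=\int_1^2\tau(\beta_s^\circ)'(\tau r)\,d\tau,\qquad ra_s''+2a_s'=4(\beta_s^\circ)'(2r)-(\beta_s^\circ)'(r).$$

Minkowski's inequality and the angular Poincaré inequality give

$$\|a_s'\|+\|ra_s''\|+\|(\beta_s-a_s)/r\|\le C\|\nabla\beta_s\|.$$

Thus $z=\sum_sa_s(r)\ell_s$ lies in $\mathcal V\cap H^2$, has bounded support, and satisfies $\|D^2z\|\le C\mathsf m$. Radial functions have zero normal derivative on the faces, so $z$ has boundary data $\sum_sa_sd_s$. Replacing $u$ by $u-z$ achieves the reduction.

The trace inequality on $\Sigma$, integrated in $r$, gives

$$\int_{\partial K}|v|^2/r\le C\big(\|\nabla v\|^2+\|v/r\|^2\big). \tag{11}$$

In particular, we now have $\int_{\partial K}|g|^2/r\le C\mathsf m^2$.

**Step 5: the low modes.** Let $\Phi$ be a normalised eigenfunction of $\mathcal L$ with eigenvalue $\kappa\in\{0,1\}$. Then $p=r^\kappa\Phi$ is constant or linear and satisfies the homogeneous boundary conditions.

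The component of $u$ along $\Phi$ is $a(r)p$, where $r^\kappa a(r)=\int_\Sigma\langle u(r\,\cdot),\Phi\rangle$. Testing with $b(r)p$ for $b\in C_c^\infty(0,\infty)$ gives

$$-(r^{N-1+2\kappa}a')'=r^{N-1+\kappa}G,$$

where

$$G(r)=\int_\Sigma\langle f(r\,\cdot),\Phi\rangle-\frac1r\sum_j\int_{F_j\cap S^{N-1}}\langle g_j(r\,\cdot),\Phi\rangle.$$

By (11), $\|G\|\le C\mathsf m$. Integrating the equation gives

$$r^{\kappa-1}a'(r)=-\int_0^1\tau^{N-1+\kappa}G(\tau r)\,d\tau.$$

There is no constant of integration: $u\in H^1$ implies $r^\kappa a'\in L^2(K)$, whereas $r^{1-N-\kappa}$ is not square integrable near $0$.

Since $\|G(\tau\,\cdot)\|=\tau^{-N/2}\|G\|$, Minkowski's inequality gives $\|r^{\kappa-1}a'\|\le C\mathsf m$. The differential equation then gives $\|r^\kappa a''\|\le C\mathsf m$. Hence $\|D^2(ap)\|\le C\mathsf m$, and $ap$ solves $(-\Delta(ap),0)$.

**Step 6: the remainder.** Subtract the finitely many low modes from $u$. The remainder $w$ solves $(\tilde f,g)$ with $\|\tilde f\|\le C\mathsf m$. On almost every sphere it lies in the spectral subspace $\mathcal L\ge\mu$, for a fixed $\mu>1$.

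Put $\rho=1/\max(r,\varepsilon)$ and $X=\|\nabla(\rho w)\|$. Then $\|\rho w/r\|\le\mu^{-1/2}X$. Since $|\nabla\rho|\le\rho/r$,

$$\operatorname{Re}\int_K\langle\nabla w,\nabla(\rho^2w)\rangle=X^2-\|w\nabla\rho\|^2\ge(1-\mu^{-1})X^2.$$

By the equation, the bound $\rho\le1/r$ and (11), the left side is at most

$$\|\tilde f\|\,\|\rho w/r\|+\sum_j\int_{F_j}|g_j|\,|\rho w|/r\le C\mathsf mX.$$

So $X\le C\mathsf m$. Letting $\varepsilon\to0$ gives $\|w/r^2\|+\|\nabla w/r\|\le C\mathsf m$. Applying (9) to $w$ completes the induction. ∎

Now assume (A) and (B), and let $u$ be a solution as in Theorem 4. By (B) and Lipschitz continuity,

$$|\pi_{ij}(B_iu,B_ju)|\le C\big(r_{ij}|u|+|(1-Q_{ij})u|\big).$$

By (2) and (6), Proposition 5 applies to $\chi u$ for every $\chi\in C_c^\infty(U)$. This proves sufficiency.

## 4. Necessity in Theorem 4

Suppose (A) or (B) fails for the pair $1,2$. By continuity, it fails at a point $x_0\in F_1\cap F_2\cap U$ lying on no other face. Near $x_0$, the cone is a plane wedge times $\mathbb R^{N-2}$, with coordinates $(r,\vartheta,t)$. We work on this product.

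Call a function $h$ *negligible* if $h\in H^1$ and $h/r\in L^2$.

**Lemma 6.** *Let $h_1,h_2$ be negligible, with bounded support and values in $V_1,V_2$. There is $z\in H^2$ that vanishes on both faces and satisfies $\partial_{n_j}z=h_j$ on $F_j$. It can be supported in any neighbourhood of the supports of the $h_j$.*

*Proof.* By linearity and symmetry, assume $h_2=0$. Choose $\zeta\in C_c^\infty(\frac12,2)$ with $\sum_{m\in\mathbb Z}\zeta(2^mr)=1$.

The trace theorem for a half-space gives $z_0$ with $z_0=0$ and $\partial_{n_1}z_0=\zeta h_1$ on $F_1$, and with $\|z_0\|_{H^2}\le C\|\zeta h_1\|_{H^1}$. After multiplication by a fixed cutoff, $z_0$ is supported in $\{\frac14<r<4,\ \vartheta<\theta/2\}$.

By dilation we obtain corresponding functions $z_m$ for $\zeta(2^mr)h_1$, with

$$\|D^2z_m\|^2+\|\nabla z_m/r\|^2+\|z_m/r^2\|^2\le C\int_{1/2<2^mr<2}\big(|\nabla h_1|^2+|h_1/r|^2\big).$$

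Their supports have bounded overlap, so $z=\sum z_m$ lies in $H^2$. A final cutoff gives the support property. ∎

It now suffices to find $u^\sharp\notin H^2$, supported near $x_0$, that solves some $(f,g)$ with each $B_ju^\sharp-g_j$ negligible. Indeed, apply Lemma 6 to these differences. Since $z$ vanishes on the faces, $u^\sharp+z$ is the required solution.

Let $\chi$ be a smooth cutoff with small support, depending only on $|x-x_0|$ and equal to $1$ near $x_0$. Its normal derivatives vanish on both faces.

**If (A) fails,** (7) gives an eigenfunction $\Phi$ of the plane-wedge operator with eigenvalue $\nu^2\in(0,1)$. Take $u^\sharp=\chi r^\nu\Phi(\vartheta)$. This function is negligible and is not in $H^2$. Its Laplacian is in $L^2$, and by (3) it solves $(-\Delta u^\sharp,0)$.

**If (B) fails,** we first construct harmonic functions with constant boundary data. Let $\beta=(\beta_1,\beta_2)\in V_1\oplus V_2$. By the Fredholm alternative, there are $\Phi\in\ker(\mathcal L-1)$ and $\Theta$ in the form domain of $\mathcal L$, depending linearly on $\beta$, such that

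$$\int_0^\theta\big(\langle\Theta',\varphi'\rangle-\langle\Theta,\varphi\rangle\big)+\langle\beta_1,\varphi(0)\rangle+\langle\beta_2,\varphi(\theta)\rangle=2\int_0^\theta\langle\Phi,\varphi\rangle$$

for all $\varphi$ in the form domain. One first chooses $\Phi$ so that the identity holds for $\varphi\in\ker(\mathcal L-1)$, and then solves for $\Theta$.

The function

$$Y_\beta=r(\Phi\log r+\Theta)$$

is harmonic, takes values in $V_j$ on $F_j$, and satisfies $Q_j\partial_{n_j}Y_\beta=\beta_j$. Since $r\Phi$ is linear, $D^2Y_\beta$ is homogeneous of degree $-1$. By (8), it is not identically zero if $\beta\notin Z^\perp$.

Choose $v\in V_1\cap V_2$ violating (B) at $x_0$, and put $\beta(t)=(B_1v,B_2v)|_{r=0}$. Let $\tilde\beta(r,t)$ be its mollification in $t$ at scale $r$; if $N=2$, let $\tilde\beta=\beta$. Since $\beta$ is Lipschitz,

$$|\tilde\beta-\beta|\le Cr,\qquad|\nabla\tilde\beta|\le C,\qquad|D^2\tilde\beta|\le C/r.$$

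Take $u^\sharp=\chi\,(v+Y_{\tilde\beta(r,t)})$. Then $\Delta u^\sharp=O(1+|\log r|)$, and $u^\sharp$ solves $(-\Delta u^\sharp,\chi\tilde\beta)$.

The differences $B_ju^\sharp-\chi\tilde\beta_j$ are $O(r(1+|\log r|))$, and their gradients are $O(1+|\log r|)$. So they are negligible.

Near $x_0$, the Hessian of $u^\sharp$ in the two wedge variables is $D^2Y_{\beta(t)}+O(1+|\log r|)$, with $\beta(t)\notin Z^\perp$. This is not square integrable. Theorem 4 is proved. ∎

## 5. Proofs of Theorems 1 and 2

### 5.1 Folding

For the purpose of choosing charts, regard all edge ends as a single point $*$. Fix an unordered configuration with $k$ particles at $*$. Number its positions by *slots* $1,\dots,N$, so that the first $k$ slots are at $*$ and coinciding positions are consecutive.

For nearby configurations, let $x_i$ be the distance from the edge end if $i\le k$. For $i>k$, let $x_i$ be the displacement along the edge. Ordering the coordinates within each cluster gives a cone $K$ with these faces:

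- $F_0=\{x_1=0\}$, if $k\ge1$;
- $F_i=\{x_i=x_{i+1}\}$, whenever slots $i$ and $i+1$ belong to the same cluster.

The inward normals are linearly independent. We have $c_{01}=1/\sqrt2$ and $c_{i,i+1}=1/2$ for $i\ge1$, and $c_{ij}=0$ for $|i-j|\ge2$.

Near all orderings of the configuration, $\psi$ is described by a single function

$$u:K\cap U\to W^{\otimes k}\otimes\mathbb C^{S_N},$$

where $U$ is a small ball. The component $u_{p_1\dots p_k,\sigma}$ is the value of $\psi$ when particle $\sigma(i)$ occupies slot $i$, on the end $p_i$ if $i\le k$. For bosons the factor $\mathbb C^{S_N}$ is omitted.

For a face $F_i$ with $i\ge1$, let $T_i$ exchange the particle labels and, if present, the end labels of slots $i$ and $i+1$. Let $D_i$ be the projection onto $p_i=p_{i+1}$ if $i<k$, and let $D_i=1$ if $i>k$.

The form becomes a form of the type in Theorem 4. On $F_0$ the data are

$$Q_0=Q\otimes1,\qquad B_0=-L\otimes1,$$

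where $Q$ and $L$ act on $p_1$. For $i\ge1$ the data are

$$
\begin{aligned}
&\delta\text{ case:}&&Q_i=\tfrac12(1+T_i),&&B_i=\tfrac1{2\sqrt2}\,\alpha D_iQ_i,\\
&\text{hardcore case:}&&Q_i=\tfrac12(1+T_i)(1-D_i),&&B_i=0.
\end{aligned}
$$

Here $\alpha$ is evaluated at the position of slot $i$. The condition $T_iu=u$ says that the traces of $\psi$ from the two sides of $x_i=x_{i+1}$ agree. The factor $2\sqrt2$ accounts for the two sides and for the surface measure.

Some components of the faces pass through the interiors of cells, namely those where the two particles are on different ends. Elements of $D(H)$ are locally $H^2$ inside cells, by interior regularity. So these extra cuts do not affect $H^2$-regularity.

Finitely many charts cover configuration space. Conversely, a compactly supported solution in a chart extends by zero to an element of $D(H)$. Thus the form is regular if and only if (A) and (B) hold in every chart.

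### 5.2 Pairs of faces that cause no obstruction

**Orthogonal faces.** If $|i-j|\ge2$, the two faces involve disjoint sets of slots. Then $Q_i$ and $Q_j$ commute, which gives (A). Both $B_i$ and $B_j$ preserve $V_i\cap V_j$, so (4) gives (B).

**Triple collisions.** Let $j=i+1$ with $i\ge1$, and put $R_i=2Q_i-1$. We claim that

$$R_iR_jR_i=R_jR_iR_j.$$

In the $\delta$ case $R_i=T_i$, and this is clear. In the hardcore case, $R_i$ exchanges the two slots if their ends differ, and acts as $-1$ otherwise. The relation is clear if the three ends are all distinct or all equal, and for a cluster inside an edge. If exactly two ends agree, both sides reverse the sequence of ends, preserve the order of the two particles on the same end, and produce one factor $-1$.

So $R_i$ and $R_j$ generate a unitary representation of $S_3$. In each irreducible representation, $Q_iQ_jQ_i$ has spectrum in $\{0,\frac14,1\}$. This gives (A).

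Condition (B) is trivial in the hardcore case. In the $\delta$ case, put $J=T_iT_jT_i$. On $F_i\cap F_j$ we have $JB_iJ=B_j$, and $Jv=v$ for $v\in V_i\cap V_j$. For $(a,b)\in Z_{ij}$ we have $T_ja=b-a$ and $T_ib=a-b$. Hence $Ja=-b$, and

$$\langle B_jv,b\rangle=\langle B_iv,Jb\rangle=-\langle B_iv,a\rangle.$$

This is (B).

### 5.3 Two particles at a vertex: the $\delta$ case

Only the pair $F_0,F_1$ remains. It occurs in some chart for every $N\ge2$.

Diagonalise the transposition acting on $\mathbb C^{S_N}$. Conditions (A) and (B) then split into copies of the same conditions on $W\otimes W$, with $T_1$ replaced by $T=\pm\,\mathrm{flip}$. The plus sign always occurs, and for bosons it is the only sign.

On $F_0\cap F_1$ we have $B_1=\mathcal AQ_1/(2\sqrt2)$, where in this section

$$\mathcal A(u\otimes v)=\sum_p\alpha_pu_pv_p\,e_p\otimes e_p.$$

Since $Q_0TQ_0=(Q\otimes Q)T$, the operator $Q_0Q_1Q_0$ equals $\frac12$ on $V\otimes V^\perp$ and is a projection on $V\otimes V$. So (A) holds. Moreover,

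$$Z_{01}=\{(a,\sqrt2Q_1a):a\in V\otimes V^\perp\},\qquad V_0\cap V_1=\{v\in V\otimes V:Tv=v\}.$$

For such $v$, the vector $B_0v$ lies in $V\otimes V$ and is orthogonal to $a$. Thus (B) says that $\mathcal Av\perp V\otimes V^\perp$.

For the minus sign, $\mathcal Av=0$, so (B) holds. For the plus sign, $V_0\cap V_1$ is spanned by the tensors $u\otimes u$ with $u\in V$. With componentwise products, (B) becomes

$$\alpha u^2\bar w\in V\qquad(u,w\in V). \tag{12}$$

Taking $w=u$ gives (1). Conversely, apply (1) to $u+sw$ and take $\partial/\partial\bar s$ at $s=0$ to get (12). This proves the first assertion of Theorem 1.

Now assume (1), and that no $\alpha_p$ vanishes. Polarising (12) shows that multiplication by $\alpha v\bar w$ preserves $V$, for all $v,w\in V$. The unital algebra generated by these multipliers contains the indicator function of each of their joint level sets $I$. Hence $V=\bigoplus V_I$, with $V_I$ supported in $I$.

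If $0\ne w\in V_I$, then $\alpha|w|^2$ is a nonzero constant on $I$. For $v\in V_I$, the product $\alpha v\bar w$ is also constant on $I$, so $v$ is a multiple of $w$. This gives the stated spanning set. The converse is immediate. ∎

### 5.4 Two particles at a vertex: the hardcore case

For $T=-\mathrm{flip}$, the data coincide with those of the $\delta$ case with $\alpha=0$. So (A) and (B) hold there.

Let $T=\mathrm{flip}$. Then $V_1$ is the space $\mathcal O$ of symmetric tensors with zero diagonal. Put

$$M=Q\otimes Q-P\otimes P=Q\otimes1+1\otimes Q-1,$$

and let $\mathcal M$ be the compression of $M$ to $\mathcal O$. On $\mathcal O$ we have $Q_1Q_0Q_1=\frac12(1+\mathcal M)$. So (A) says that $\mathcal M$ has no eigenvalue in $(0,1)$. Also,

$$Z_{01}=\{(\sqrt2Q_0X,X):X\in\ker\mathcal M\}.$$

Partition the ends into the connected components $I_s$ of the relation $Q_{pq}\ne0$. For $s\ne t$, on symmetric tensors supported in $(I_s\times I_t)\cup(I_t\times I_s)$ we have $\mathcal M=M$. The spectrum there lies in $\{0,\pm1\}$. So (A) can be checked on one component at a time.

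**Claim.** *For a component with $d$ ends, (A) holds if and only if $d\le2$.*

Restrict $V$ and $W$ to the component. If $d=1$, then $\mathcal O=0$. If $d=2$, then $\dim V=1$, the space $\mathcal O$ is one-dimensional, and $\mathcal M=\operatorname{tr}Q-1=0$.

Let $d\ge3$, so that $V\ne0$. Let $\mathcal N$ be the kernel of $M$ on symmetric tensors. It consists of the symmetric tensors in $(V\otimes V^\perp)\oplus(V^\perp\otimes V)$.

A vector $\lambda\in\mathbb C^d$ is orthogonal to $\operatorname{diag}\mathcal N$ exactly when $Q\otimes1$ and $1\otimes Q$ agree on $\sum_p\lambda_pe_p\otimes e_p$. This means

$$Q_{pq}\lambda_q=\lambda_pQ_{qp}\qquad\text{for all }p,q. \tag{13}$$

By connectedness, $\operatorname{diag}\mathcal N$ has codimension at most one in $\mathbb C^d$.

Since $\|M\|\le1$, the eigenspace of $\mathcal M$ for the eigenvalue $1$ is $\mathcal E=\mathcal O\cap(V\otimes V)$. It therefore suffices to find $X\in\mathcal O$ with $X\perp\mathcal E$ and $\langle MX,X\rangle>0$.

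*Suppose $\dim V\ge2$.* There are $u,v\in V$ whose restrictions to some two coordinates are $(1,0)$ and $(0,1)$. The diagonals of $u\otimes u$ and $v\otimes v$ are linearly independent. Hence some symmetric $Y\in V\otimes V$ has a nonzero diagonal lying in $\operatorname{diag}\mathcal N$. Subtracting its projection onto $\mathcal E$ does not change the diagonal, so we may assume $Y\perp\mathcal E$.

Choose $Y'\in\mathcal N$ with the same diagonal. Then $X=Y-Y'$ lies in $\mathcal O$, is orthogonal to $\mathcal E$, and satisfies $\langle MX,X\rangle=|Y|^2>0$.

*Suppose $\dim V=1$.* Then $\mathcal E=0$. After a diagonal unitary change of basis, $V$ is spanned by a real unit vector $w$. By (13), $\operatorname{diag}\mathcal N$ consists of the vectors with sum zero.

Take a real orthonormal basis $z_1,\dots,z_{d-1}$ of $V^\perp$, and put

$$Y=w\otimes w-\frac1{d-1}\sum_mz_m\otimes z_m.$$

Its diagonal has sum zero, so some $Y'\in\mathcal N$ has the same diagonal. Then $X=Y-Y'\in\mathcal O$ satisfies $\langle MX,X\rangle=1-\frac1{d-1}>0$. The claim is proved.

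So (A) holds exactly when $V$ is spanned by unit vectors $w_s$ with disjoint supports $I_s$ of size at most two. Assume this. Then $V_0\cap V_1$ is spanned by

$$v_{st}=w_s\otimes w_t+w_t\otimes w_s,\qquad s\ne t.$$

Condition (B) says that $(L\otimes1)v_{st}\perp\ker\mathcal M$. Since $(L\otimes1)v_{st}\in V\otimes V$, only $(Q\otimes Q)\ker\mathcal M$ matters.

The off-diagonal blocks contribute nothing to this space, because $\mathcal M=M$ on them. A diagonal block contributes the span of $w_t\otimes w_t$ if $|I_t|=2$, and nothing otherwise. Hence (B) says that $\langle Lw_s,w_t\rangle=0$ whenever $s\ne t$ and $|I_t|=2$. As $L$ is Hermitian, this means that each such $w_t$ is an eigenvector of $L$. Theorem 2 follows. ∎

**The Kirchhoff singularity.** At a Kirchhoff vertex of degree $d\ge3$ we have $Q_{pq}=1/d$. The tensor $\sum_{p\ne q}e_p\otimes e_q$ is an eigenvector of $\mathcal M$ with eigenvalue $1-2/d$. By (7) with $\theta=\pi/4$, the construction of Section 4 gives an element of $D(H)$ with singular part $r^\nu\Phi(\vartheta)$, where $\cos(\nu\pi/2)=1-2/d$.

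## 6. Proof of Theorem 3

We use Kato's transport [Ka, II.4.2]. Let $Q(t)$ be a $C^{1,1}$ family of orthogonal projections. The solution of $\mathcal U'=[Q',Q]\,\mathcal U$ with $\mathcal U(0)=1$ is unitary and $C^{1,1}$, and it satisfies $\mathcal U(t)Q(0)\mathcal U(t)^*=Q(t)$.

The computation giving (5) also applies to a unitary $C^{1,1}$ matrix function $G$. Suppose $u$ solves a problem with constraint spaces $G(x)V_j$ and boundary data $g_j$. Then $\tilde u=G^*u$ solves a problem with the constant constraint spaces $V_j$, an $L^2$ right side, and boundary data

$$\tilde g_j=Q_j\big(G^*g_j+(\partial_{n_j}G^*)u\big). \tag{14}$$

This transformation is reversible and preserves $H^2$.

**Away from the corners.** Fix $y_0\in(0,1)$. For each side $s$, dilate a neighbourhood of its point $l_sy_0$ by the factor $1/l_s$. This preserves the Dirichlet integral. We obtain a vector problem on a half-plane, with a Lipschitz Robin matrix and the $C^{1,1}$ family of constraint spaces $\Lambda^{-1}\ker P(y)$.

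By (14) and Theorem 4 with one face, solutions are locally $H^2$. The one-face case also covers interior points of the contact diagonals.

**At the corners.** Bisect every corner of every rectangle. Each half is a neighbourhood of $0$ in the wedge $\{0<x_1<x_2\}$. Here $F_0=\{x_1=0\}$ is the side and $F_1$ is the bisector. The halves are indexed by the endpoints of the sides.

On $F_1$ the constraint projection is $Q_1$. The Robin matrix there is Lipschitz, with value $\mathcal AQ_1/(2\sqrt2)$ at the origin.

Since $P$ commutes with $\Lambda$ near $0$ and $1$, the constraint on $F_0$ is $u(0,t)\in\operatorname{ran}Q(t)$. On the sides of length $l$,

$$Q(t)=(1-P(t/l))\oplus(1-P(1-t/l)).$$

Thus $Q(0)=Q_0$ and $Q'(0)=\dot Q$.

At the endpoints $y=0$, the vertex term gives the boundary datum

$$(g_0)_s(x)=-\sum_{s'}(l_{s'}/l_s)^{1/2}\,L_{ss'}(x_2/l_s)\,u_{s'}(l_{s'}x/l_s).$$

At the endpoints $y=1$, the same formula holds with $L_{ss'}(1-x_2/l_s)$. For $u\in H^1$ and $\lambda>0$,

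$$\frac{u(\lambda x)-u(x)}{|x|}=\int_1^\lambda(\partial_ru)(\tau x)\,d\tau$$

lies in $L^2$. Hence $g_0+L_0u$ is negligible near the origin.

Apply (14) with $G(x)=\mathcal U(x_2-x_1)$, which equals $1$ on $F_1$. At the origin,

$$\partial_{n_0}G^*=\mathcal U'(0),\qquad\partial_{n_1}G^*=-\sqrt2\,\mathcal U'(0).$$

Also $\mathcal U'(0)Q_0=\dot QQ_0$ and $Q_0\dot QQ_0=0$. Up to negligible terms, the new boundary data are therefore $B_j\tilde u$, with the constant matrices

$$B_0=-L_0,\qquad B_1=Q_1\Big(\frac{\mathcal A}{2\sqrt2}-\sqrt2\,\mathcal U'(0)\Big)Q_1.$$

Here we used that $(1-Q_j)\tilde u$ is negligible, by Hardy's inequality.

The negligible terms affect neither half of the proof of Theorem 4. For sufficiency, they have finite seminorm $[\,\cdot\,]$, so Proposition 5 applies. For necessity, Lemma 6 absorbs them. The correction $z$ in that lemma vanishes on both faces, so it does not alter the traces of the prescribed data $\tilde g_j$.

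Regularity is thus equivalent to (A) and (B) for these constant matrices. Since $c_{01}^2=\frac12$, condition (A) is (a).

The elements of $Z_{01}$ are the pairs $(\sqrt2Q_0b,b)$ with $b\in\ker(Q_1Q_0Q_1-\frac12)$. For $v\in\operatorname{ran}Q_0\cap\operatorname{ran}Q_1$,

$$\langle B_0v,\sqrt2Q_0b\rangle+\langle B_1v,b\rangle=\frac1{2\sqrt2}\big\langle(\mathcal A-4L_0-4\dot Q)v,\,b\big\rangle.$$

So (B) is (b). ∎
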